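\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem*{cond}{RE condition}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\ind}{\mathbf{1}}

\title{A short analysis of penalized interaction models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hierarchical penalties are a standard tool for fitting sparse regression models with pairwise interactions. For sub-Gaussian main effects and errors, Zhao and Leng proved that the resulting estimators have $\ell_1$ error of order $s\sqrt{\log p_1/n}$ under the restricted eigenvalue condition, and that this condition holds with high probability. We give a short, self-contained proof of both theorems. The only concentration result needed is a Chernoff bound for sums of products in which just one factor is truncated, and this bound follows from a single pointwise inequality. The proof needs no Bernstein or Hoeffding inequality, no conditioning on the design and no covering argument. The error bounds are unchanged. The restricted eigenvalue condition is obtained from a smaller sample and without two of the original assumptions.
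\end{abstract}

\noindent\textit{Keywords:} convergence rate; hierarchical penalty; interaction models; Lasso; restricted eigenvalue condition; truncation

\section{Introduction}

In many regression problems the covariates far outnumber the observations, while only a few of them affect the response. Suppose that we observe i.i.d.\ pairs $(X_i,Y_i)$, $i=1,\ldots,n$, with $X_i\in R^p$. When the response is linear in $X_i$, the Lasso (Tibshirani \cite{Tib}) is the usual estimator. Bickel, Ritov and Tsybakov \cite{BRT} derived its error from two facts about the data: the design is nearly uncorrelated with the noise, and it satisfies a restricted eigenvalue (RE) condition.

When the products $X_{ij}X_{ik}$, $j<k$, also matter, the model becomes
\[
\bY=\bZ\beta+\varepsilon,
\]
where the $p_1=p(p+1)/2$ columns of $\bZ$ hold the main effects and their products. One then prefers to select a product only together with its two parents. Convex penalties for this purpose are due to Zhao, Rocha and Yu \cite{ZRY}, Radchenko and James \cite{RJ} and Bien, Taylor and Tibshirani \cite{BTT}; see also Bach et al.\ \cite{Bach}.

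Zhao and Leng \cite{ZL} established the rate $s\sqrt{\log p_1/n}$ for these estimators, where $s$ is the number of nonzero coefficients (their Theorem 2.1). They also verified the RE condition (their Theorem 3.1). The difficulty in both theorems is probabilistic: even for Gaussian $X_i$, the summands in $\bZ^T\varepsilon$ and $\bZ^T\bZ$ need not have a finite moment generating function. For the first theorem, they prove concentration of the column norms of $\bZ$ by splitting each summand in two, treating one part by Bernstein's inequality and the other by Chebyshev's inequality and integration by parts. They then condition on the design and use a sub-Gaussian tail bound. For the second theorem, they add a tail bound for quadratic forms in $X_i$ and the covering lemmas of Mendelson, Pajor and Tomczak-Jaegermann \cite{MPT}.

We replace all of these steps by the inequality
\begin{equation}\label{key}
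\ind\{t|U|\le1\}\,e^{tUV}\le 1+tUV+\tfrac12t^2U^2V^2e^{|V|},
\end{equation}
which holds for all real $U,V$ and $t>0$. The left side is what the Chernoff method requires. The right side contains no truncation, so its linear term has exactly the desired mean and there is no bias to estimate. Its last term is integrable as soon as $U$ and $V$ are suitably scaled subexponential variables, however they depend on each other. We use (\ref{key}) twice.

First, we take for $U$ a coordinate of the design and for $V$ the error. This bounds $\bZ^T\varepsilon$ directly, without any control of the column norms, and gives the main theorem of \cite{ZL} with the same error bounds and the same form of probability bound.

Second, we take for $U$ and $V$ two coordinates of the design. This bounds every entry of the Gram matrix and gives the RE condition once $n\gtrsim s^3+(\log p_1)^3$. In \cite{ZL} the requirement is $n\gtrsim(s\log p_1)^3$, together with two assumptions on quadratic forms that we do not need.

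Several ingredients come from earlier work. The deterministic part of the error bound is the argument of Bickel, Ritov and Tsybakov \cite{BRT}, combined with the penalty inequality of \cite{ZL}, a form of the weak decomposability of van de Geer \cite{vdG}. The passage from entrywise bounds to the RE condition is due to van de Geer and B\"uhlmann \cite[Section 10.1]{vdGB}. Truncated exponential moments are classical (Nagaev \cite{Nag}). Cai and Liu \cite{CL} work with second moments weighted by an exponential, and Catoni \cite{Cat} exploits the positivity of $1+y+y^2/2$.

The result closest to (\ref{key}) that we know is Lemma 1 of Bakhshizadeh, Maleki and de la Pe\~na \cite{BMP}. They truncate the whole summand, which leaves a coefficient that depends on the truncation level and is then estimated by tail integrals. Truncating one factor removes that step. Concentration bounds of the order we need can also be taken from the sub-Weibull theory of Kuchibhotla and Chakrabortty \cite{KC}, which rests on inequalities of Lata{\l}a \cite{Lat} and Adamczak \cite{Ada}. Our contribution is thus the proof rather than the rates of concentration. For other aspects of interaction selection, see Hao and Zhang \cite{HZ} on screening and She, Wang and Jiang \cite{SWJ} on oracle inequalities.

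Section \ref{sec2} states the error bound and Section \ref{sec3} treats the RE condition. Appendix \ref{appA} contains the proofs. They use only Lemma \ref{lem} in Appendix \ref{appB}, which may be read first, and the moment computation in Appendix \ref{appC}.

\section{Penalized estimation in interaction models}\label{sec2}

Let $p\ge2$. The $i$th row $Z_i^T$ of $\bZ$ lists the variables $X_{ij}$ and $X_{ij}X_{ik}$, $j<k$, each with its expectation subtracted. The pairs $(X_i,\varepsilon_i)$ are i.i.d., and $\varepsilon_i$ has mean zero and is independent of $X_i$. We label the coordinates of $\theta\in R^{p_1}$ as $\theta_j$, $j\le p$, and $\theta_{jk}$, $j<k$, or by a single index when their type is immaterial. The vector $\theta_J$ agrees with $\theta$ on $J$ and vanishes elsewhere. Let $S$ be the support of $\beta$, let $s=|S|\ge1$, and put $\Sigma_z=E(Z_iZ_i^T)$. The assumptions are as follows.
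\begin{itemize}
\item[(A1)] Whenever $S$ contains the pair $(j,k)$, it also contains $j$ and $k$.
\item[(A2)] The smallest eigenvalue of $\Sigma_z$ is at least $a_1>0$, and its diagonal entries are at most $h_0^2$.
\end{itemize}
These are implied by the assumptions with the same labels in \cite{ZL}. The constant $a_1$ is used only in Section \ref{sec3}.

Throughout, the main effects and the errors are sub-Gaussian. With $\|\xi\|_{L^r}=(E|\xi|^r)^{1/r}$, this means that for some $K_x,K_e>0$,
\begin{equation}\label{subg}
\|X_{ij}\|_{L^r}\le K_x\sqrt r,\qquad \|\varepsilon_i\|_{L^r}\le K_e\sqrt r\qquad(r\ge1,\ j\le p).
\end{equation}
Put $K=24e\max(K_x,K_x^2)$ and $\sigma=4eK_e$. We need only the following consequence of (\ref{subg}), checked in Appendix \ref{appC}:
\begin{equation}\label{mom}
E\exp(3|Z_{ij}|/K)\le2\quad(j\le p_1),\qquad E\exp(2|\varepsilon_i|/\sigma)\le2.
\end{equation}

Let $\hat\beta$ be any minimizer of
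\[
\frac1{2n}\|\bY-\bZ\theta\|_2^2+\lambda_nP_e(\theta),\qquad
P_e(\theta)=\sum_{j=1}^pN_j(\theta)+\sum_{j<k}|\theta_{jk}|,
\]
and write $v=\hat\beta-\beta$. If $\theta^{[j]}$ collects the $p-1$ interaction coefficients that involve variable $j$, the two choices of $N_j$ are
\begin{equation}\label{pen}
N_j(\theta)=\|(\theta_j,\theta^{[j]})\|_q\quad(q>1)
\qquad\text{and}\qquad
N_j(\theta)=\max\{|\theta_j|,\|\theta^{[j]}\|_1\}.
\end{equation}
The first gives the penalty of \cite{ZRY,RJ}, and the second that of \cite{BTT}.

For $\eta_0>0$ and $0<\delta<1$, set
\[
C_{e,\delta}=32e\,(1+\eta_0)^{1/2}K_eh_0(1+\delta),\qquad
q_{1n}=1-2p_1e^{-C_K(n\delta)^{1/3}},\qquad q_{2n}=1-p_1^{-\eta_0},
\]
where $C_K=\min(1/2,h_0/K)$. These are the quantities of \cite{ZL}, with the unspecified constants there made explicit; we keep $\delta$ only to match their statement. Note that $q_{1n}q_{2n}\to1$ when $p\to\infty$ and $\log p_1=o(n^{1/3})$. The noise is controlled on the event
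\[
\mathcal A_0=\Bigl\{\|\bZ^T\varepsilon/n\|_\infty\le\tfrac12C_{e,\delta}\sqrt{\log p_1/n}\Bigr\}.
\]

\begin{prop}\label{noise}
Under \textup{(A2)}, for all $n\ge1$ and $t>0$,
\begin{equation}\label{noisebd}
P\bigl(\|\bZ^T\varepsilon/n\|_\infty\ge2\sigma h_0t\bigr)\le2p_1e^{-nt^2}+2np_1e^{-3h_0/(Kt)}.
\end{equation}
In particular, there is a constant $C_1$, depending only on $K_x$ and $h_0$, such that $P(\mathcal A_0)\ge q_{1n}q_{2n}$ whenever $n>C_1/\delta$.
\end{prop}

The second ingredient is the condition of Bickel, Ritov and Tsybakov \cite{BRT}.

\begin{cond}
For given $k_0>0$ and $s$,
\[
M(k_0,s):=\min_{1\le|J|\le s}\ \inf_{\substack{\alpha\ne0\\ \|\alpha_{J^c}\|_1\le k_0\|\alpha_J\|_1}}
\frac{\|\bZ\alpha\|_2}{\sqrt n\,\|\alpha_J\|_2}>0.
\]
\end{cond}

We can now state the main theorem of Zhao and Leng \cite[Theorem 2.1]{ZL}.

\begin{thm}\label{main}
Take either penalty in \textup{(\ref{pen})}. Assume \textup{(A1)} and \textup{(A2)}, and let $n>C_1/\delta$ and $\lambda_n\ge C_{e,\delta}\sqrt{\log p_1/n}$. On the event $\mathcal A_0$, which has probability at least $q_{1n}q_{2n}$, the RE condition with $k_0=7$ implies
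\[
\|v\|_1\le\lambda_nD(s)\quad\text{and}\quad P_e(v)\le3\lambda_nD(s),
\qquad\text{where } D(s)=\frac{16s}{M^2(7,s)}.
\]
\end{thm}

\begin{rem}
The proof uses only that $S$ contains the support of $\beta$ and satisfies (A1). Any support acquires this property once the missing parents are added, and this at most triples its size. Without (A1), the theorem therefore holds with $3s$ in place of $s$.
\end{rem}

\section{Verification of the RE condition}\label{sec3}

The same lemma that controls the noise gives an explicit lower bound for $M(k_0,s)$.

\begin{thm}\label{RE}
Assume \textup{(A2)}. With probability at least $1-4p_1^2\exp(-n^{1/3})$, for all $s\ge1$ and $k_0>0$ simultaneously,
\[
M^2(k_0,s)\ge a_1-2K^2(1+k_0)^2\,s\,n^{-1/3}.
\]
In particular, $M^2(k_0,s)\ge a_1/2$ with probability at least $1-4\exp(-n^{1/3}/2)$ if
\begin{equation}\label{size}
n^{1/3}\ge4\max\bigl\{K^2(1+k_0)^2s/a_1,\ \log p_1\bigr\}.
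\end{equation}
\end{thm}

This contains Theorem 3.1 of \cite{ZL}. With $m_1=16s(1+k_0)^2$ and a parameter $\epsilon<1$, the hypotheses of that theorem include
\[
n>\epsilon^{-1}\bigl(c_1m_1\tilde C_K^{-1}\log(c_1m_1p_1)\bigr)^3.
\]
Its conclusion is that the RE condition holds with probability at least $1-2C_0\exp(-\delta_0(n\epsilon)^{1/3})$. Here $c_1,\tilde C_K,C_0,\delta_0$ are unspecified positive constants. For $c_1\ge1$ and $\tilde C_K\le\min(1,4a_1/K^2)$, the displayed hypothesis implies (\ref{size}), and the conclusion follows with $C_0=2$ and $\delta_0=1/2$. Assumptions (A4) and (A5) of \cite{ZL}, on the correlations and tails of quadratic forms in $X_i$, play no role.

Combining the two theorems, if the assumptions of Theorem \ref{main} hold and (\ref{size}) holds with $k_0=7$, then $\|v\|_1\le32s\lambda_n/a_1$ with probability at least $q_{1n}q_{2n}-4\exp(-n^{1/3}/2)$. We do not claim that (\ref{size}) is optimal. Under moment or small-ball conditions on linear forms in $Z_i$, the longer arguments of Oliveira \cite{Oli} and Lecu\'e and Mendelson \cite{LM} allow sample sizes linear in $s$.

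\appendix

\section{Proofs of the main statements}\label{appA}

We use the elementary inequality $x^2\le e^{|x|}$, valid for all real $x$.

\subsection{Proof of Proposition \ref{noise}}

\textit{Step} 1. Fix $j\le p_1$, and let $U=Z_{1j}/h_0$ and $V=\varepsilon_1/\sigma$. By independence, (A2) and (\ref{mom}),
\[
E(UV)=0,\qquad E(U^2V^2e^{|V|})\le E(U^2)\,E(e^{2|V|})\le2.
\]
Markov's inequality and (\ref{mom}) give $P(|U|>1/t)\le2e^{-3h_0/(Kt)}$. Now (\ref{noisebd}) follows from Lemma \ref{lem} and a union bound over $j$.

\medskip\noindent
\textit{Step} 2. It remains to substitute $t=\min\{2\sqrt{(1+\eta_0)\log p_1/n},\,n^{-1/3}\}$. This gives
\[
P(\mathcal A_0^c)\le2p_1^{-3-4\eta_0}+p_1\bigl[2e^{-n^{1/3}}+2ne^{-3h_0n^{1/3}/K}\bigr].
\]
Choose $C_1$ so that the bracket is at most $e^{-C_Kn^{1/3}}$ for $n>C_1$. The two terms are then at most $(1-q_{2n})/2$ and $(1-q_{1n})/2$. Hence $P(\mathcal A_0)\ge(q_{1n}+q_{2n})/2\ge q_{1n}q_{2n}$ if $q_{1n}\ge0$, and the claim is trivial otherwise. \qed

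\subsection{Proof of Theorem \ref{main}}

Write $a=\|v_S\|_1$ and $b=\|v_{S^c}\|_1$.

\medskip\noindent
\textit{Step} 1. Each $N_j$ is a seminorm with $|\theta_j|\le N_j(\theta)\le|\theta_j|+\|\theta^{[j]}\|_1$, so $P_e$ is a norm with $P_e(\theta)\le3\|\theta\|_1$. For $j\in S$ we have $N_j(\theta)\ge N_j(\theta_S)$. For $j\notin S$ we have $N_j(\theta)\ge|\theta_j|$, while $N_j(\theta_S)=0$ by (A1). Summing over $j$ and adding the terms $|\theta_{jk}|$ yields $P_e(\theta)\ge P_e(\theta_S)+\|\theta_{S^c}\|_1$. Therefore
\begin{equation}\label{penineq}
P_e(\beta+v)\ge P_e(\beta+v_S)+b\ge P_e(\beta)-3a+b.
\end{equation}

\noindent
\textit{Step} 2. On $\mathcal A_0$ we have $\|\bZ^T\varepsilon/n\|_\infty\le\lambda_n/2$. Compare the criterion at $\hat\beta$ and at $\beta$, and use (\ref{penineq}):
\[
\frac{\|\bZ v\|_2^2}{n}\le\frac{2v^T\bZ^T\varepsilon}{n}+2\lambda_n\bigl[P_e(\beta)-P_e(\beta+v)\bigr]\le\lambda_n(7a-b).
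\]
Thus $b\le7a$, and the RE condition with $M=M(7,s)$ shows that the left side is at least $M^2\|v_S\|_2^2\ge M^2a^2/s$. Consequently,
\[
\lambda_n\|v\|_1=\lambda_n(a+b)\le8\lambda_na-\frac{M^2a^2}{s}\le\frac{16\lambda_n^2s}{M^2},
\]
where the last step maximizes over $a$. The second bound follows from $P_e(v)\le3\|v\|_1$, and the probability of $\mathcal A_0$ is given by Proposition \ref{noise}. \qed

\subsection{Proof of Theorem \ref{RE}}

\textit{Step} 1. Fix $j,k\le p_1$, and let $U=Z_{1j}/K$ and $V=Z_{1k}/K$. By convexity of the exponential and (\ref{mom}),
\[
E(U^2V^2e^{|V|})\le Ee^{|U|+2|V|}\le\tfrac13Ee^{3|U|}+\tfrac23Ee^{3|V|}\le2.
\]
Take $t=n^{-1/3}$. Since $n\le e^{2n^{1/3}}$, we have $nP(|U|>1/t)\le2ne^{-3n^{1/3}}\le2e^{-n^{1/3}}$. By Lemma \ref{lem} and a union bound, with probability at least $1-4p_1^2e^{-n^{1/3}}$ every entry of $\bZ^T\bZ/n-\Sigma_z$ has absolute value at most $\Delta=2K^2n^{-1/3}$.

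\medskip\noindent
\textit{Step} 2. If $|J|\le s$ and $\|\alpha_{J^c}\|_1\le k_0\|\alpha_J\|_1$, then $\|\alpha\|_1\le(1+k_0)\sqrt s\,\|\alpha_J\|_2$. On the event of Step 1, therefore,
\[
\frac{\|\bZ\alpha\|_2^2}{n}\ge\alpha^T\Sigma_z\alpha-\Delta\|\alpha\|_1^2
\ge\bigl[a_1-\Delta(1+k_0)^2s\bigr]\|\alpha_J\|_2^2.
\]
This is the first assertion. Under (\ref{size}) the bracket is at least $a_1/2$ and $p_1^2\le e^{n^{1/3}/2}$, which gives the second. \qed

\section{An auxiliary inequality for sums of products}\label{appB}

The variables $U$ and $V$ below may be dependent and need not be centered.

\begin{lemma}\label{lem}
Let $(U_i,V_i)$, $i=1,\ldots,n$, be independent copies of a pair $(U,V)$ with $E(U^2V^2e^{|V|})\le2$, and let $\mu=E(UV)$. Then for every $t>0$,
\[
P\Biggl(\Biggl|\frac1n\sum_{i=1}^nU_iV_i-\mu\Biggr|\ge2t\Biggr)\le2e^{-nt^2}+nP(|U|>1/t).
\]
\end{lemma}

\begin{proof}
We first verify (\ref{key}). Put $y=tUV$. If $t|U|\le1$, then $|y|\le|V|$, and (\ref{key}) follows from Taylor's bound $e^y\le1+y+\frac12y^2e^{|y|}$. Otherwise the left side is zero and the right side is at least $1+y+\frac12y^2>0$.

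Taking expectations in (\ref{key}) gives
\[
E\bigl[\ind\{t|U|\le1\}e^{tUV}\bigr]\le1+t\mu+t^2\le e^{t\mu+t^2}.
\]
Let $\mathcal B$ be the event that $t|U_i|\le1$ for all $i$. By Markov's inequality and independence,
\[
P\Bigl(\mathcal B\cap\Bigl\{\sum_iU_iV_i\ge n(\mu+2t)\Bigr\}\Bigr)
\le e^{-nt(\mu+2t)}\,E\prod_i\ind\{t|U_i|\le1\}e^{tU_iV_i}\le e^{-nt^2}.
\]
Replacing $V$ by $-V$ gives the same bound for the lower tail, and $P(\mathcal B^c)\le nP(|U|>1/t)$.
\end{proof}

\section{Exponential moments of the design and the errors}\label{appC}

We check (\ref{mom}) by a standard computation; see Vershynin \cite{Ver}. If $\|\xi\|_{L^r}\le Lr$ for all $r\ge1$, then $r^r\le e^rr!$ gives
\[
E\exp\Bigl(\frac{|\xi|}{2eL}\Bigr)\le1+\sum_{r\ge1}\frac{r^r}{(2e)^rr!}\le\sum_{r\ge0}2^{-r}=2.
\]
For $\varepsilon_i$ we may take $L=K_e$. By (\ref{subg}) and the Cauchy--Schwarz inequality, $\|X_{ij}\|_{L^r}\le K_xr$ and $\|X_{ij}X_{ik}\|_{L^r}\le2K_x^2r$. Centering at most doubles these norms, so $L=4\max(K_x,K_x^2)$ serves for every coordinate of $Z_i$. This proves (\ref{mom}).

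\end{document}
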